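\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathbf{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Collatz-type maps with a real multiplier]{Normality and growth of orbits of Collatz-type maps with a real multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K06, 11K16, 11B83, 37A44}
\keywords{Uniform distribution, iterated rounding, generalised $3x+1$ problem.}

\begin{abstract}
Let $\beta>1$, and let $(x_k)_{k=0}^{\infty}$ be obtained from a positive integer by repeatedly multiplying by $\beta$ and rounding up. We prove that for Lebesgue almost every $\beta$, whatever the starting value, this sequence is normal modulo every integer and its rounding errors are completely uniformly distributed. This is the metric form of a conjecture of Andrieu, Eliahou and Vivion. We deduce it from a theorem on Collatz-type maps with a typical real multiplier, which also shows that no orbit exceeds the exponential rate predicted by the random model. In particular, for almost every $\beta\in(1,2)$, Mignosi's generalisation of the $3x+1$ map has no orbit of exponential growth.
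\end{abstract}

\maketitle

\section{Introduction}

Several old problems in number theory ask for the distribution in residue classes of a sequence of integers generated by multiplying and rounding. The $3x+1$ problem \cite{Lag} and Mahler's problem on $Z$-numbers \cite{Mah} are the best known. We say that a sequence of integers is normal modulo $q$ if every word of $b$ residues occurs in it with frequency $q^{-b}$, for every $b\geq1$. We say that a sequence in $[0,1]$ is completely uniformly distributed if its blocks of $b$ consecutive terms are uniformly distributed in $[0,1]^b$, for every $b\geq 1$.

The simplest sequences of this kind are given by a real number $\beta>1$, a positive integer $x_0$, and the rule
\begin{equation}\label{ceiling}
x_{k+1}=\lceil\beta x_k\rceil .
\end{equation}
Odlyzko and Wilf studied them in connection with the Josephus problem. Their analysis gives the following description.

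\begin{theorem}[\cite{OW}]\label{OW thm}
There exists $c=c(\beta,x_0)>0$ such that $0\leq c\beta^k-x_k\leq 1/(\beta-1)$ for all $k\geq0$.
\end{theorem}

Much less is known about the residues of $x_k$ and the errors $x_{k+1}-\beta x_k$. When $\beta=p/q$ in lowest terms, Andrieu, Eliahou and Vivion \cite{AEV} conjecture that every sequence \eqref{ceiling} is equidistributed modulo every power of $q$, and they show that this would solve Mahler's problem. Matthews and Watts \cite{MW} had made a conjecture of the same type for the divergent orbits of generalised Collatz maps. Towards these conjectures, Dubickas \cite{Dub} proved a linear lower bound for the number of words of each length in the sequence of residues. For generic real multipliers it is known that a fixed number of consecutive errors are independent and uniformly distributed when one averages over the starting point, see \cite{DV} and \cite[Chapter 9]{Gui}. This gives no information about an individual orbit.

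Irrationality of $\beta$ is not enough. If $\beta$ is the golden ratio then $x_{k+2}=x_{k+1}+x_k+1$, so the orbit $3,5,9,15,25,\ldots$ contains only odd numbers. The appropriate question for real multipliers is therefore a metric one.

\begin{question}\label{question}
For Lebesgue almost every $\beta>1$, is every sequence \eqref{ceiling} normal modulo every integer $q\geq2$?
\end{question}

Koksma's theorem \cite{Kok} states that for fixed $\xi>0$ the sequence $(\xi\beta^k)$ is uniformly distributed modulo one for almost every $\beta>1$. It does not apply here, because the constant in Theorem \ref{OW thm} depends on $\beta$. Indeed, that theorem shows that $(c\beta^k)$ is never uniformly distributed when $\beta>2$.

A closely related family of maps was introduced by Mignosi \cite{Mig}:
\begin{equation}\label{Mignosi}
x\mapsto\begin{cases}\lceil\beta x\rceil&\text{if $x$ is odd},\\ x/2&\text{if $x$ is even}.\end{cases}
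\end{equation}
The choice $\beta=3/2$ gives the $3x+1$ map. Mignosi proved that for almost every $\beta$ the iterates decrease on average if $\beta<2$ and increase on average if $\beta>2$, and he considered the conjecture that every orbit enters one of finitely many cycles. These results for typical $\beta$ also average over the starting point. They leave open the possibility that some orbit grows exponentially when $\beta<2$, as the orbit of $3$ does for the golden ratio.

In this paper we answer Question \ref{question} in the affirmative, and we exclude this possibility for almost every $\beta$. We work with the following maps. Fix an integer $q\geq2$ and a non-empty set $\mathcal M\subseteq\{0,\ldots,q-1\}$. For $a\in\mathcal M$ fix a rational $r_a>0$ and a real $\gamma_a$, and put $m_a(\beta)=r_a\beta$. For $a\notin\mathcal M$ put $m_a(\beta)=1/q$ and $\gamma_a=0$. Define $T_\beta:\Z\to\Z$ and $\Lambda(\beta)$ by
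$$T_\beta(x)=\lfloor m_a(\beta)x+\gamma_a\rfloor\quad\text{if }x\equiv a \pmod q,\qquad\qquad \Lambda(\beta)=\Big(\prod_{a=0}^{q-1}m_a(\beta)\Big)^{1/q}.$$
Given an orbit $(x_k)$, let $a_k$ be the residue of $x_k$ and let $u_k$ be the fractional part of $m_{a_k}(\beta)x_k+\gamma_{a_k}$. The pairs $\sigma_k=(a_k,u_k)$ lie in $\Sigma=\{0,\ldots,q-1\}\times[0,1]$. Let $\nu$ be the probability measure on $\Sigma$ under which $a$ is uniform, $u$ is uniform on $[0,1]$ when $a\in\mathcal M$, and $u=a/q$ otherwise. We call the orbit \emph{normal} if the blocks $(\sigma_k,\ldots,\sigma_{k+b-1})$ are equidistributed with respect to $\nu^b$ for every $b\geq1$. Our main result is as follows.

\begin{theorem}\label{Main thm}
For Lebesgue almost every $\beta>0$, every unbounded orbit $(x_k)_{k=0}^\infty$ of $T_\beta$ has the following properties:
\begin{enumerate}
\item $\limsup_{k\to\infty}|x_k|^{1/k}\leq\max\{1,\Lambda(\beta)\}$.
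\item If $m_a(\beta)>1$ for all $a$, then the orbit is normal.
\item If $\Lambda(\beta)>1$, then the orbit is normal if and only if $|x_k|^{1/k}\to\Lambda(\beta)$.
\end{enumerate}
\end{theorem}

If $\beta$ is irrational and $x\neq0$ then $\lceil\beta x\rceil=\lfloor\beta x+1\rfloor$. We may therefore take $r_a=\gamma_a=1$, first with $q$ arbitrary and $\mathcal M=\{0,\ldots,q-1\}$, and then with $q=2$ and $\mathcal M=\{1\}$. This gives the next theorem.

\begin{theorem}\label{example}
For Lebesgue almost every $\beta>1$, every sequence \eqref{ceiling} is normal modulo every $q\geq2$, and its errors $x_{k+1}-\beta x_k$ are completely uniformly distributed. Moreover, for Lebesgue almost every $\beta>1$, the orbit of every positive integer under \eqref{Mignosi} satisfies
$$\limsup_{k\to\infty}x_k^{1/k}\leq\max\{1,\sqrt{\beta/2}\}.$$
\end{theorem}

These theorems say nothing about any particular $\beta$, so the conjectures for rational multipliers remain open. Nor do they settle Mignosi's conjecture. For $\beta<2$ we do not exclude infinitely many cycles or divergent orbits of subexponential growth, and for $\beta>2$ we do not prove that \eqref{Mignosi} has a divergent orbit.

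The proof is a count of pairs $(\xi,\beta)$, in the tradition of Erd\H{o}s \cite{Erd} and Kahane \cite{Kah}. Every $\beta$ produces an orbit, so the count is useful only if its exponential rate is exact. After linearising in $\beta$ we must count sequences $p(k)\beta^k$ with $p$ a linear polynomial. We first prove a second moment estimate, by a descending induction on the degree of $p$. We then convert it into a bound that is uniform over all translations. This conversion uses Furstenberg's method of averaging over scales \cite{Fur}, see also \cite{HS,Wu}. It also uses the idea of controlling all stationary measures through countably many approximations, which appears in the work of B\'ar\'any, Simon and \'Spiewak \cite{BSS}. The compactness argument that starts the induction is familiar from the theory of self-similar measures, see \cite{Hoc}. Apart from standard facts about entropy and Hoeffding's inequality, the proof is self-contained.

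\medskip
\noindent\textbf{Notation.} We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. Both Lebesgue measure and normalised Haar measure are denoted by $\L$, and Shannon entropy is denoted by $\HH$. The space $\PP_j$ of real polynomials of degree less than $j$ is identified with $\R^j$ through its coefficients, and $\|\cdot\|$ is the maximum norm. In particular $\PP_0=\{0\}$. Besides the usual $\O$ notation, we write $X\lesssim Y$ if $X\leq n^{C}Y$ for all large $n$, where $C$ depends only on the data fixed in the statement being proved.

\section{Proof of Theorem \ref{Main thm}}

It suffices to consider $\beta$ in a compact interval $U\subset(0,\infty)$. Fix $B\geq2$ such that $B^{-1}\leq m_a(\beta)\leq B$ for all $a$ and all $\beta\in U$.

We will cut orbits into blocks, and record how often each residue occurs in a block. A \emph{shape} is a vector $g=(g(0),\ldots,g(q-1))$ of non-negative integers with $J(g):=\sum_{a\in\mathcal M}g(a)\geq1$. We put $|g|=\sum_ag(a)$, and we define the rational number $R(g)$ by $\prod_am_a(\beta)^{g(a)}=R(g)\beta^{J(g)}$. For $0<\theta\leq1$ we have
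$$Z_\theta:=\sum_ge^{-\theta|g|}\leq(2/\theta)^q.$$
A \emph{chain} of length $n$ is a sequence of shapes $\omega=(g_1,\ldots,g_n)$. Its \emph{duration} is $|\omega|=\sum_i|g_i|$. For $0\leq i\leq n$ let
$$k_i=J(g_1)+\cdots+J(g_i),\qquad R_i=R(g_1)\cdots R(g_i),\qquad\rho_i=R_i\beta^{k_i}.$$
Throughout, $H\geq2$ is an integer. The chain is \emph{$(H,C)$-regular} at $\beta$ if
$$C^{-1}H^{i'-i}\leq\rho_{i'}/\rho_i\leq CH^{i'-i}\qquad\text{for all }0\leq i<i'\leq n,$$
and it is \emph{$H$-regular} if it is $(H,B)$-regular. These properties pass to consecutive subchains. For a real function $p$ on the non-negative integers and $1\leq i\leq n$, define
$$X_i(p)=\big(p(k)R_{i-1}\beta^k\big)_{k_{i-1}\leq k<k_i}\in\R^{J(g_i)}.$$
Let $p^{(s)}(k)=\rho_s\,p(k_s+k)$. Then $X_{s+i}(p)$ equals the vector $X_i(p^{(s)})$ formed with the subchain $(g_{s+1},\ldots,g_n)$.

A \emph{label} $\alpha$ is a shape $g$ together with a mark from $\{1,2,3\}$, and a labelled chain is a sequence of labels. A \emph{target family} assigns to each label a closed set $A_\alpha\subseteq\T^{J(g)}$, which is the whole torus for all but finitely many $\alpha$. We put
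$$w(\alpha)=1+H^2\L(A_\alpha).$$
Given a target family, we fix $\eta>0$ so small that the closed $\eta$-neighbourhoods $A_\alpha^+$ satisfy $w^+(\alpha):=1+H^2\L(A_\alpha^+)\leq\frac32w(\alpha)$ for all $\alpha$.

Theorem \ref{Main thm} rests on the following proposition, in which $\xi$ is regarded as a constant function.

\begin{proposition}\label{key prop}
Fix $H$, a target family, and $K,C\geq1$. For almost every $\beta\in U$ the following holds for all large $n$. If $(\alpha_1,\ldots,\alpha_n)$ is $H$-regular at $\beta$ and has duration at most $Kn$, and if some $\xi$ with $n^{-C}\leq|\xi|\leq n^C$ satisfies $X_i(\xi)\in A_{\alpha_i}$ modulo one for all $i$, then
\begin{equation}\label{large product}
\prod_{i=1}^nw(\alpha_i)>\left(\frac{H}{100(2K)^q}\right)^n.
\end{equation}
\end{proposition}

We prove it in several stages, starting with the second moment estimate. Suppose that for each shape $g$ we have a trigonometric polynomial $\phi_g(x)=\sum_hc_{g,h}e(h\cdot x)$ on $\R^{J(g)}$, with rational frequencies and non-negative rational coefficients. We call this family \emph{$H$-admissible} if each $\phi_g$ is strictly positive, $\phi_g(0)\leq1$, $c_{g,0}\leq H^{-2}$, and all but finitely many $\phi_g$ equal the same constant. There are countably many such families. Note that $\phi_g\leq1$ and $c_{g,h}\leq c_{g,0}$.

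Fix an $H$-admissible family and a rational $\theta\in(0,1]$. For a chain $\omega$ of length $n$ and $j\geq0$, let
$$\Phi_\omega(p)=\prod_{i=1}^n\phi_{g_i}(X_i(p)),\qquad N_j(\omega)=H^{jn}\int_{\PP_j}\Phi_\omega(p)e^{-\pi|p|^2}\,dp,$$
where $|p|$ is the Euclidean norm and $N_0(\omega)=\Phi_\omega(0)$. Define
$$S_j(n,\beta)=\sum_\omega e^{-2\theta|\omega|}N_j(\omega),\qquad\Pi_j(\beta)=\limsup_{n\to\infty}\frac{\log S_j(n,\beta)}{n},$$
where the sum is over the chains of length $n$ that are $(H,Be^{1/n})$-regular at $\beta$. Since $\Phi_\omega\leq1$,
\begin{equation}\label{trivial}
\Pi_j(\beta)\leq\log Z_\theta+j\log H.
\end{equation}
For the same reason, the chains with $|\omega|>n^2$ and the polynomials with $\|p\|>n$ contribute at most $e^{-\theta n^2+\O(n)}$ to $S_j(n,\beta)$. They can be ignored when we bound $\Pi_j$.

We record two properties of $\Phi_\omega$. First, if $\omega$ is $(H,3B)$-regular, then
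\begin{equation}\label{stable}
\max_{0\leq k<k_n}|p(k)-p'(k)|\leq H^{-n}\quad\Longrightarrow\quad\Phi_\omega(p)=\O(\Phi_\omega(p')).
\end{equation}
This holds because the finitely many non-constant functions $\log\phi_g$ are Lipschitz, and for these shapes $\|X_i(p)-X_i(p')\|=\O(H^{i-n})$. Secondly, for any vectors $y_i$ and any measurable $E\subseteq\PP_j$ of diameter at most $\Delta$, where $\Delta\geq1$,
\begin{equation}\label{shift}
H^{jn}\int_E\prod_{i=1}^n\phi_{g_i}(y_i+X_i(p))\,dp=\O_j\big(\Delta^jN_j(\omega)\big).
\end{equation}
To see this, integrate the product against $e^{-\pi|p|^2}$ and expand it. The coefficients $c_{g,h}$ and the Fourier transform of the Gaussian are non-negative, so the integral is largest when all $y_i=0$. This proves \eqref{shift} for the unit cube. Any translation of the cube can be absorbed into the $y_i$.

\begin{lemma}\label{slab lemma}
Let $j\geq1$, and let $t(p)$ be the coefficient of $k^{j-1}$ in $p\in\PP_j$. Let $\omega$ be an $(H,3B)$-regular chain of length $n$ with $|\omega|\leq n^2$. Suppose $\omega$ is the concatenation of $\omega'$ and $\omega''$, where $\omega'$ has length $n'$. Then
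$$H^{jn}\int_{\|p\|\leq2n,\ |t(p)|\leq4H^{-n'}}\Phi_\omega(p)\,dp\lesssim N_{j-1}(\omega')N_j(\omega'').$$
\end{lemma}

\begin{proof}
We have $\Phi_\omega(p)=\Phi_{\omega'}(p)\Phi_{\omega''}(p^{(n')})$. Cover the domain of integration by grid cubes $Q$ of side $H^{-n'}/(jn^{2j})$. The linear map $p\mapsto p^{(n')}$ has determinant $\rho_{n'}^j$, and it sends each $Q$ to a set of diameter $n^{\O(1)}$. Hence \eqref{shift} gives
$$H^{jn}\int_Q\Phi_{\omega''}(p^{(n')})\,dp\lesssim N_j(\omega'').$$
By \eqref{stable}, the function $\Phi_{\omega'}$ varies by a bounded factor on each $Q$. Therefore
$$\sum_Q\sup_Q\Phi_{\omega'}\lesssim H^{jn'}\int_{\|p\|\leq3n,\ |t(p)|\leq5H^{-n'}}\Phi_{\omega'}(p)\,dp\lesssim N_{j-1}(\omega').$$
In the last step we fixed $t(p)$ and applied \eqref{shift} in $\PP_{j-1}$, absorbing the leading term of $p$ into the $y_i$. The lemma follows on multiplying the two bounds.
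\end{proof}

The next lemma expresses the fact that a small variation of $\beta$ raises the degree of $p$ by one.

\begin{lemma}\label{averaging lemma}
For every $j\geq1$ and almost every $\beta\in U$,
$$\Pi_j(\beta)\leq\max\{\Pi_{j-1}(\beta),\ \Pi_{j+1}(\beta)-\log H\}.$$
\end{lemma}

\begin{proof}
Fix rationals $\pi_{j-1},\pi_j,\pi_{j+1}$ and an integer $n_0$. Let $E$ be the Borel set of $\beta\in U$ such that $S_i(n,\beta)\leq e^{\pi_in}$ for all $n\geq n_0$ and $i\in\{j-1,j,j+1\}$. We show that for almost every $\beta\in E$,
\begin{equation}\label{self bound}
\Pi_j(\beta)\leq\tfrac9{10}\pi_j+\tfrac1{10}\max\{\pi_{j-1},\ \pi_{j+1}-\log H\}.
\end{equation}
There are countably many sets $E$, so for almost every $\beta$ we may let each $\pi_i$ decrease to $\Pi_i(\beta)$ in \eqref{self bound}. This proves the lemma, since $\Pi_j(\beta)<\infty$ and the case $\Pi_j(\beta)=-\infty$ is trivial.

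Let $m=\lfloor n/10\rfloor$. We restrict to $|\omega|\leq n^2$ and $\|p\|\leq n$, and we divide $S_j(n,\beta)$ according to the size of $t(p)$.

\medskip
\noindent\textbf{Small leading coefficient.} By Lemma \ref{slab lemma} with $n'=m$, for $\beta\in E$ the polynomials with $|t(p)|\leq H^{-m}$ contribute
\begin{equation}\label{small part}
\lesssim S_{j-1}(m,\beta)S_j(n-m,\beta)\leq e^{\pi_{j-1}m+\pi_j(n-m)}.
\end{equation}

\noindent\textbf{Large leading coefficient.} The remaining polynomials fall into $\O(n)$ ranges $\tau<|t(p)|\leq2\tau$ with $\tau\geq H^{-m}$. Fix one range, and put $\delta=H^{m-n}/\tau\leq H^{2m-n}$. Cover $E$ by $\O(1/\delta)$ intervals $\{\beta_0e^s:|s|\leq\delta\}$ with $\beta_0\in E$, and consider one of them. Let
$$\tilde p(k)=p(k)+sk\big(p(k)-t(p)k^{j-1}\big).$$
For fixed $s$, the map $p\mapsto\tilde p$ preserves volume in $\PP_j$. For large $n$ we have $\|\tilde p\|\leq2n$ and $\tau/2\leq|t(\tilde p)|\leq4\tau$. For $k\leq n^2$,
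$$p(k)e^{sk}=\tilde p(k)+s\,t(\tilde p)k^j+\O(n^{\O(1)}\delta^2),$$
and the error is smaller than $H^{-n}$.

Suppose $\omega$ occurs in $S_j(n,\beta)$ for some $\beta$ in our interval. Then $\omega$ is $(H,Be^{1/n+n^2\delta})$-regular at $\beta_0$. For large $n$, its initial part $\omega'$ of length $n-m$ and its final part $\omega''$ of length $m$ therefore occur in $S_j(n-m,\beta_0)$ and $S_{j+1}(m,\beta_0)$ respectively. By \eqref{stable}, the value of $\Phi_\omega(p)$ at $\beta_0e^s$ is at most a constant times the value of $\Phi_\omega(\tilde p+vk^j)$ at $\beta_0$, where $v=s\,t(\tilde p)$. We change variables from $p$ to $\tilde p$ and then from $s$ to $v$. As $|v|\leq4H^{m-n}$, Lemma \ref{slab lemma} in $\PP_{j+1}$ yields
$$\int_{-\delta}^{\delta}H^{jn}\int_{\|p\|\leq n,\ \tau<|t(p)|\leq2\tau}\Phi_\omega(p)\,dp\,ds\lesssim\frac{N_j(\omega')N_{j+1}(\omega'')}{\tau H^n}=\delta H^{-m}N_j(\omega')N_{j+1}(\omega''),$$
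where the right hand side is evaluated at $\beta_0$.

Now sum over chains, intervals and ranges. The integral over $E$ of this part of $S_j(n,\beta)$ is
$$\lesssim H^{-m}e^{\pi_j(n-m)+\pi_{j+1}m}.$$
By Markov's inequality and the Borel--Cantelli lemma, the same bound with an extra factor $n^2$ holds at almost every $\beta\in E$ for all large $n$. Together with \eqref{small part} this gives \eqref{self bound}.
\end{proof}

\begin{lemma}\label{high degree lemma}
There exists $d\geq3$ such that $\Pi_d(\beta)\leq\log Z_\theta+(d-2)\log H$ for every $\beta\in U$.
\end{lemma}

\begin{proof}
Suppose each $\phi_g$ has at most $F$ frequencies, and choose $K\geq 1$ with $F^{1/K}\leq e^\theta$. Let $\omega$ be $(H,3B)$-regular with $|\omega|\leq n^2$. Call an index $i$ \emph{slow} if $k_i-k_{i'}>K(i-i')$ for some $0\leq i'<i$. Starting from the largest slow index and working downwards, we can cover the slow indices by disjoint intervals $(i',i]$ of this kind. So there are at most $|\omega|/K$ of them.

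Choose a frequency of $\phi_{g_i}$ for every $i$, and concatenate them into a vector $h=(h_k)_{0\leq k<k_n}$. Let $i(k)$ be the index with $k_{i(k)-1}\leq k<k_{i(k)}$. Put $\mu_k=R_{i(k)-1}\beta^k$ and $L_l(h)=\sum_kh_k\mu_kk^l$. Expanding $\Phi_\omega$ and using $c_{g,h}\leq H^{-2}$, we get
\begin{equation}\label{expansion}
N_d(\omega)\leq H^{(d-2)n}\sum_h\exp\Big(-\pi\sum_{l<d}L_l(h)^2\Big).
\end{equation}

Let $h\neq h'$, and let $\kappa$ be the last coordinate in which they differ. Suppose that $i=i(\kappa)$ is not slow, and consider
$$f(z)=H^{-i}\sum_{k\leq\kappa}(h_k-h_k')\mu_kz^{\kappa-k}=\sum_{l\geq0}f_lz^l.$$
The differences $h_k-h'_k$ lie in a fixed finite set. When such a difference is non-zero, $\phi_{g_{i(k)}}$ is not constant, so $\mu_k$ is comparable to $H^{i(k)}$. Since $i$ is not slow, $\kappa-k\leq K(i-i(k)+1)$. Hence there are constants $c_1,C_1>0$ with
$$|f_0|\geq c_1\qquad\text{and}\qquad|f_l|\leq C_1H^{-l/K}\quad\text{for all }l.$$
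The power series satisfying these bounds form a compact family of analytic functions on $|z|<H^{1/K}$, and none of them vanishes identically. So there is $d\geq3$ such that all of them satisfy $\max_{l<d}|f^{(l)}(1)|>1/d$. For $l<d$, the number $H^if^{(l)}(1)$ is a linear combination of the differences $L_{l'}(h)-L_{l'}(h')$ with $l'\leq l$, with coefficients of size $n^{\O(1)}$. Thus
$$H^i\lesssim\max_{l<d}|L_l(h)-L_l(h')|.$$

We now count the vectors $h$ with $\max_{l<d}|L_l(h)|\leq n$, choosing their blocks in the order $i=n,\ldots,1$. By the last inequality, the $i$th block is determined by the later ones unless $i$ is slow or $i=\O(\log n)$. The number of these vectors is therefore $\lesssim e^{\theta|\omega|}$. The other vectors contribute at most $F^ne^{-\pi n^2}$ to the sum in \eqref{expansion}. So $N_d(\omega)\lesssim H^{(d-2)n}e^{\theta|\omega|}$, and summing over $\omega$ proves the lemma.
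\end{proof}

\begin{lemma}\label{second moment}
There is a set $U^*\subseteq U$ of full measure on which $\Pi_2\leq\log Z_\theta$ for every $H$, every $H$-admissible family and every rational $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
By countability we may fix these data. Let $\beta$ satisfy Lemma \ref{averaging lemma} for all $j$, and suppose that $\Pi_2>\log Z_\theta$. By \eqref{trivial}, the least $j$ with $\Pi_j>\log Z_\theta$ is $1$ or $2$, and $\Pi_j>\Pi_{j-1}$. Lemma \ref{averaging lemma} then forces $\Pi_{j+1}\geq\Pi_j+\log H$. In particular $\Pi_{j+1}>\Pi_j$, so the argument can be repeated. We arrive at $\Pi_d>\log Z_\theta+(d-2)\log H$, which contradicts Lemma \ref{high degree lemma}.
\end{proof}

We next pass from positive definite weights to arbitrary targets and arbitrary translations.

\begin{lemma}\label{uniform lemma}
Fix $\beta\in U^*$, $H$, a target family, and $K\geq1$. The following holds for all large $N$. For every $H$-regular labelled chain $(\alpha_1,\ldots,\alpha_N)$ of duration at most $KN$, and all vectors $y_i$, the set
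$$\{p\in[0,1]^2\subset\PP_2:\ y_i+X_i(p)\in A_{\alpha_i}\text{ modulo one for all }i\}$$
meets at most $2^N\prod_iw(\alpha_i)$ of the half-open grid squares of side $H^{-N}$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples for infinitely many $N$. In each of them choose one point of the set from every square that it meets. This gives a finite set $P$ with
\begin{equation}\label{too many}
\frac{\log\#P}{N}>\log2+\frac1N\sum_{i=1}^N\log w(\alpha_i).
\end{equation}
Let $p$ be uniformly distributed on $P$.

\medskip
\noindent\textbf{A stationary limit.} Let $\T_\alpha$ be the torus containing $A_\alpha$ if $A_\alpha$ is a proper subset of it. Otherwise let $\T_\alpha$ be the trivial group, and identify $A_\alpha^+$ with $\T_\alpha$. These groups have bounded dimension. Put
$$Y_i=y_i+X_i(p)+\zeta_i\in\T_{\alpha_i},$$
where the coordinates of $\zeta=(\zeta_i)$ are independent of each other and of $p$, and have a fixed Lipschitz density supported in $[-\eta,\eta]$. Then $Y_i\in A_{\alpha_i}^+$.

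For $\ell\geq1$ choose $s$ uniformly and independently from $\{0,\ldots,N-\ell\}$, and consider the \emph{window} $(\alpha_i,Y_i)_{s<i\leq s+\ell}$. Its mean duration is at most $K\ell+o(1)$, so the laws of its labels are tight as $N\to\infty$. Given the labels, the density of the $Y_i$ is bounded and Lipschitz, uniformly in $N$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that the law of the window converges in total variation for every $\ell$. The limits are the marginals of a stationary process, with expectation $\E$. Its windows are $H$-regular, they have mean duration at most $K\ell$, and they satisfy $Y_i\in A^+_{\alpha_i}$. The right hand side of \eqref{too many} tends to $\log2+\E\log w(\alpha_1)$.

Let $h_\ell$ be the differential entropy of the limiting window, with respect to counting measure on the labels and Haar measure on the tori. The density is at most $e^{\O(\ell)}$, and a label has finite entropy because its mean duration is finite. So $h_\ell=\O(\ell)$. By subadditivity $h_\ell/\ell$ converges to its infimum. Fix a rational $\varepsilon\in(0,1)$. For all large $L$ we have
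\begin{equation}\label{KL}
nh_L-h_{nL}\leq\varepsilon nL\qquad\text{for every }n\geq1.
\end{equation}
Fix such an $L$ and let $\ell=nL$, with $n$ large. We split a window into $n$ pieces $(b_i,\mathbf Y_i)$ of length $L$. Here $b_i$ is a word of $L$ labels, and $\mathbf Y_i$ lies in the corresponding product torus $\T_{b_i}$. Let $\E'$ denote expectation when the pieces are independent, each having the limiting law. The left hand side of \eqref{KL} is the relative entropy of the limiting window with respect to this independent model.

\medskip
\noindent\textbf{Test functions.} Let $\pi(b)$ be the limiting probability of the word $b$, and let $f_b$ be the conditional density of $\mathbf Y$ given $b$. It is continuous, and $1+f_b<2^{C_0L}$ for an integer $C_0$ independent of $L$. Choose a finite set $\mathcal B$ of words of positive probability with $\pi(\mathcal B)\geq1-\varepsilon$.

For $b\in\mathcal B$, define the \emph{level} of $(b,y)$ to be $\kappa=\lfloor\log_2(1+f_b(y))\rfloor$. The closed set $\{1+f_b\geq2^\kappa\}$ has measure at most $2^{1-\kappa}$. So for $0\leq\kappa<C_0L$ we can choose a trigonometric polynomial $\psi_{b,\kappa}$ on $\T_b$, with coefficients in $\mathbb Q(i)$, which exceeds $1$ on this set and satisfies
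$$0\leq\psi_{b,\kappa}\leq2,\qquad\int\psi_{b,\kappa}\,d\L\leq3\cdot2^{-\kappa}.$$
For $b\notin\mathcal B$ we let the level be $0$ and put $\psi_{b,0}=1$.

Let $W_\kappa=1+H^{2L}2^{-\kappa}$. If $b\in\mathcal B$ then $2^{-\kappa}\leq2/f_b(\mathbf Y)$. The conditional expectation of $1/f_b(\mathbf Y)$ is the measure of $\{f_b>0\}$, which is at most the product of $\L(A^+_\alpha)$ over the labels of $b$. Jensen's inequality therefore gives
\begin{equation}\label{W bound}
\E\log W_\kappa\leq\log2+L\,\E\log w^+(\alpha_1)+2\varepsilon L\log H.
\end{equation}

\noindent\textbf{Bounding the entropy of $p$.} Let $\lfloor p^{(s)}\rfloor\in\Z^2$ be the coefficientwise integer part of $p^{(s)}$. Put $\delta=H^{-\ell}\ell^{-3}$, and let $v_s$ be the fractional part of $p^{(s)}$ rounded down to $\delta\Z^2$. Together $\lfloor p^{(s)}\rfloor$ and $v_s$ determine $p^{(s+\ell)}$ to within $\O(1+k_{s+\ell}-k_s)$. So for each fixed $s$,
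$$\HH(\lfloor p^{(s+\ell)}\rfloor)-\HH(\lfloor p^{(s)}\rfloor)\leq\HH(v_s\mid\lfloor p^{(s)}\rfloor)+\O(\log(2+k_{s+\ell}-k_s)).$$
The entropy $\HH(\lfloor p^{(s)}\rfloor)$ is $\O_\ell(\log N)$ for $s<\ell$, and it is at least $\log\#P-\O_\ell(\log N)$ for $s>N-\ell$. Averaging over $s$ and using the concavity of the logarithm, we find that as $N\to\infty$,
\begin{equation}\label{local entropy}
\frac{\ell}{N}\log\#P\leq\HH(v_s\mid s,\lfloor p^{(s)}\rfloor)+\O(\log\ell)+o(1).
\end{equation}

Conditioning also on $\zeta$ does not change the entropy in \eqref{local entropy}. Conditioning further on the levels $\kappa_1,\ldots,\kappa_n$ of the pieces lowers it by at most $n\log(C_0L)$. Windows of duration greater than $\ell^2$ have probability $\O(1/\ell)$, and $v_s$ takes $e^{\O(\ell)}$ values, so they contribute $\O(1)$. For any other window, let
$$\mathcal N=\sum_{u\in\delta\Z^2\cap[-1,1]^2}\ \prod_{i=1}^n\psi_{b_i,\kappa_i}(\mathbf Y_i+\mathbf X_i(u)).$$
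Here $\mathbf X_i(u)\in\T_{b_i}$ is formed from the vectors $X_{(i-1)L+1}(u),\ldots,X_{iL}(u)$ of the window's chain. The term $u=0$ shows that $\mathcal N\geq1$.

Suppose $p'\in P$ has the same value of $\lfloor p^{(s)}\rfloor$ as $p$, and produces the same levels for the given $s$ and $\zeta$. Its pieces are $\mathbf Y_i+\mathbf X_i(v_s'-v_s)+\O(1/\ell)$. Each of the finitely many non-constant functions $\psi_{b,\kappa}$ is at least $1$ on a neighbourhood of $\{1+f_b\geq2^\kappa\}$. So for large $n$ the term $u=v_s'-v_s$ contributes at least $1$ to $\mathcal N$. Hence at most $\mathcal N$ values of $v_s$ are compatible with the conditioning.

Put $\mathcal N=1$ on windows of duration greater than $\ell^2$. Then $\mathcal N$ is a bounded function of the window, so we may pass to the limit in \eqref{local entropy}:
\begin{equation}\label{candidates}
\ell\limsup_{N\to\infty}\frac{\log\#P}{N}\leq\E\log\mathcal N+n\log(C_0L)+\O(\log\ell).
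\end{equation}

\noindent\textbf{Applying the second moment estimate.} If the chain $\omega$ of a window is $H$-regular and $|\omega|\leq\ell^2$, define
$$G=e^{-2\varepsilon|\omega|}\,\mathcal N\prod_{i=1}^nW_{\kappa_i}^{-1}.$$
Otherwise put $G=0$. The variational inequality for relative entropy and \eqref{KL} give
$$\E\log(1+G)\leq\varepsilon\ell+\log(1+\E'G).$$
Consequently
\begin{equation}\label{variational}
\E\log\mathcal N\leq(1+2K)\varepsilon\ell+n\,\E\log W_\kappa+\log(1+\E'G).
\end{equation}

For each $u$ and each choice of the words $b_i$, the integral defining $\E'G$ factorises over the pieces. Write $x=\mathbf X_i(u)$. A word $b\notin\mathcal B$ gives a factor of at most $\pi(b)H^{-2L}$. For $b\in\mathcal B$ we have $f_b\leq2^{\kappa+1}\psi_{b,\kappa}$ at the points of level $\kappa$. So the factor is at most $\pi(b)\Psi_b(x)$, where
$$\Psi_b(x)=\sum_{0\leq\kappa<C_0L}\frac{2^{\kappa+1}}{W_\kappa}\int_{\T_b}\psi_{b,\kappa}(y)\psi_{b,\kappa}(y+x)\,dy.$$
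This function is non-negative and has non-negative rational Fourier coefficients. It satisfies $\Psi_b(0)\leq12C_0L$, and its mean is at most $18C_0LH^{-2L}$.

Let $g_b$ be the sum of the shapes in $b$. If a window is $H$-regular, then the chain $\bar\omega=(g_{b_1},\ldots,g_{b_n})$ is $H^L$-regular and has the same duration. Moreover $\mathbf X_i(u)=M_{b_i}X_i(u)$, where $X_i(u)$ is formed with $\bar\omega$. The linear map $M_b$ depends only on $b$: it selects some coordinates and multiplies each by a positive rational. Choose rationals $\pi'(b)\in[\pi(b),2\pi(b)]$, and define
$$\phi_g(x)=\frac{1}{40C_0L}\Big(H^{-2L}+\sum_{b\in\mathcal B,\ g_b=g}\pi'(b)\Psi_b(M_bx)\Big).$$
This family is $H^L$-admissible and does not depend on $n$. We have shown that
$$\E'G\leq(40C_0L)^n\sum_{\bar\omega}e^{-2\varepsilon|\bar\omega|}\sum_u\Phi_{\bar\omega}(u),$$
where $\bar\omega$ runs over the $H^L$-regular chains of length $n$ and duration at most $\ell^2$. By \eqref{stable} and \eqref{shift}, with $H^L$ in place of $H$, the inner sum is $\O(\ell^6N_2(\bar\omega))$. Since $\beta\in U^*$, it follows that $1+\E'G\leq(80C_0LZ_\varepsilon)^n$ for large $n$.

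We substitute this bound, \eqref{W bound} and \eqref{variational} into \eqref{candidates}, divide by $\ell$, and let $n\to\infty$. This gives
$$\limsup_{N\to\infty}\frac{\log\#P}{N}\leq\E\log w^+(\alpha_1)+(1+2K+2\log H)\varepsilon+\frac{\log(160C_0^2L^2Z_\varepsilon)}{L}.$$
Now let $L\to\infty$ and then $\varepsilon\to0$. As $w^+\leq\frac32w$, the result contradicts \eqref{too many}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key prop}]
Choose an integer $r\geq3$ with $H^{4/r}\leq2$. Let $E$ be the set of $\beta\in U^*$ for which the conclusion of Lemma \ref{uniform lemma}, with the targets $A_\alpha^+$ and the constant $2rK$, holds for all $N$ beyond a given integer. Countably many such sets cover $U^*$. So it suffices to treat one of them, using outer measure. Put $n_t=\lfloor tn/r\rfloor$.

Fix a labelled chain of length $n$ and duration at most $Kn$. Let $V$ be the set of pairs $(\xi,\beta)$ with $\beta\in E$ that satisfy the hypotheses of the proposition for this chain. Let $V_t$ be the number of grid squares of side $H^{-n_t}$ that meet $V$. Trivially $V_2\lesssim H^{2n_2}\leq2^n$.

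Let $2\leq t<r$, and take such a square containing a point $(\xi_0,\beta_0)\in V$. For $(\xi,\beta)$ in this square and $k\leq Kn$,
$$\xi\beta^k=\big(\xi_0+p(k)+\O(n^{\O(1)}H^{-2n_t})\big)\beta_0^k,\qquad p(k)=\xi-\xi_0+\frac{\xi_0(\beta-\beta_0)}{\beta_0}\,k.$$
Suppose that $n_t<i\leq n_{t+1}$ and that $A_{\alpha_i}$ is not the whole torus. The error term then changes $X_i(\xi)$ by $\O(n^{\O(1)}H^{n_{t+1}-2n_t})$, which tends to zero. So for large $n$, every point of $V$ in the square satisfies
$$X_i(\xi_0)+X_i(p)\in A^+_{\alpha_i}\qquad\text{for all }n_t<i\leq n_{t+1},$$
where the vectors are evaluated at $\beta_0$.

The map $(\xi-\xi_0,\beta-\beta_0)\mapsto p^{(n_t)}$ is $H^{n_t}$ times a linear map which, together with its inverse, has norm $n^{\O(1)}$. Here we used both bounds on $|\xi_0|$. Thus the image of our square is covered by $n^{\O(1)}$ unit squares. We apply Lemma \ref{uniform lemma} to each of them, for the subchain indexed by $n_t<i\leq n_{t+1}$, and we pull back the resulting cover. This gives
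$$V_{t+1}\lesssim V_t\prod_{n_t<i\leq n_{t+1}}2w^+(\alpha_i).$$
It follows that $V_r\lesssim6^n\prod_iw(\alpha_i)$. If the chain fails \eqref{large product}, then the projection of $V$ to the $\beta$ axis has outer measure at most
$$H^{-n}V_r\lesssim\left(\frac{6}{100(2K)^q}\right)^n.$$
The number of labelled chains of length $n$ and duration at most $Kn$ is at most $(3eZ_{1/K})^n\leq(9(2K)^q)^n$. So the set of $\beta\in E$ for which the conclusion fails at $n$ has outer measure $\lesssim(54/100)^n$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

We now turn to the orbits of $T_\beta$. Let $(x_l)$ be an unbounded orbit, and put
$$\lambda_l=m_{a_0}\cdots m_{a_{l-1}},\qquad e_l=x_{l+1}-m_{a_l}x_l=\gamma_{a_l}-u_l.$$
The integers $x_l$ are distinct and the errors $e_l$ are bounded. For large $l$ we have $x_{l+1}=m_{a_l}x_l(1+\O(1/|x_l|))$. Hence
\begin{equation}\label{growth}
\log|x_N|=\log\lambda_N+\O(\log N),
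\end{equation}
with a constant depending on the orbit.

Suppose $H>B^2$ and $\lambda_N\geq H$. Let $n$ be the largest integer with $H^n\leq\lambda_N$. Put $t_0=0$, and for $1\leq i\leq n$ let $t_i$ be the least $t\leq N$ such that $\lambda_l\geq H^i$ for all $t\leq l\leq N$. Then
$$\lambda_{t_i-1}<H^i\leq\lambda_{t_i}<BH^i.$$
So the $t_i$ are strictly increasing, and $a_{t_i-1}\in\mathcal M$. We call the strings $(\sigma_l)_{t_{i-1}\leq l<t_i}$ the \emph{blocks at time $N$}. Their shapes form an $H$-regular chain with $\rho_i=\lambda_{t_i}$.

Let $f:\Sigma^b\to\R$ be continuous with $\int f\,d\nu^b=0$. We call a string $(\sigma_0,\ldots,\sigma_{\ell-1})$ \emph{$(f,\varepsilon)$-biased} if
$$\Big|\sum_{0\leq l<\ell-b}f(\sigma_l,\ldots,\sigma_{l+b-1})\Big|\geq\varepsilon\ell.$$
This is a closed condition which does not involve $\sigma_{\ell-1}$. Split the sum according to $l$ modulo $b$ and apply Hoeffding's inequality. This shows that the $\nu^\ell$-measure of the biased strings decays exponentially in $\ell$.

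\begin{lemma}\label{block lemma}
Fix $f$ as above and $\varepsilon,\chi>0$. For every sufficiently large $H$, almost every $\beta\in U$ has the following property. For every unbounded orbit of $T_\beta$, and every sufficiently large $N$ with $\log\lambda_N\geq\chi N$, fewer than $\varepsilon n$ of the $n$ blocks at time $N$ are $(f,\varepsilon)$-biased.
\end{lemma}

\begin{proof}
Put $M=\log H$. In this proof the implied constants do not depend on $H$. For large $H$ we have $N\leq(n+1)M/\chi\leq M^2n$. Let $\xi=x_N/\lambda_N$ and $d_l=\xi\lambda_l-x_l$. Then $d_N=0$ and
\begin{equation}\label{backward}
d_l=\frac{d_{l+1}+e_l}{m_{a_l}},\qquad\text{so that}\qquad d_l=\sum_{l\leq l'<N}\frac{e_{l'}\lambda_l}{\lambda_{l'+1}}.
\end{equation}
If $t_i\leq l'<N$ and $i\geq1$, then $H^i\leq\lambda_{l'+1}$. Summing a geometric series in $i$ for each $l'$, we obtain $\sum_{i=1}^n|d_{t_i}|=\O(N)$. Call the $i$th block \emph{tame} if $t_i-t_{i-1}\leq M^3$ and $|d_{t_i}|\leq M^3$. All but $\O(n/M)$ blocks are tame. We give a block the mark $1$ if it is tame and not biased, the mark $2$ if it is tame and biased, and the mark $3$ otherwise.

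\medskip
\noindent\textbf{The target of a tame block.} Choose a positive integer $D$ such that $DR/q^k\in\Z$ whenever $0\leq k\leq M^3$ and $R$ is a product of at most $M^3$ of the numbers $r_a$ and $1/q$. Suppose the $i$th block is tame, with shape $g$, and write $\ell=|g|$ and $J=J(g)$. Let $z=X_i(\xi/D)$, so that
$$z_j=\xi\lambda_{t_{i-1}}\beta^j/D\qquad\text{for }0\leq j<J.$$
Put $l_0=t_{i-1}$, and let $l_1<\cdots<l_J=t_i$ be the times $l\in(t_{i-1},t_i]$ with $a_{l-1}\in\mathcal M$. Put $q_j=q^{l_{j+1}-l_j}$. Between the times $l_j$ and $l_{j+1}-1$ the map is $x\mapsto\lfloor x/q\rfloor$. So the residues $a_{l_j},\ldots,a_{l_{j+1}-1}$ are the base $q$ digits of the residue $c_j$ of $x_{l_j}$ modulo $q_j$. Therefore
\begin{equation}\label{coding}
D_jz_j=\frac{\xi\lambda_{l_j}}{q_j}\equiv\frac{c_j+d_{l_j}}{q_j}\pmod1,
\end{equation}
where $c_j$ and the positive integer $D_j$ depend only on the word of residues in the block.

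Fix this word. By \eqref{backward}, the vector $(d_{l_0},\ldots,d_{l_{J-1}})$ is an affine function of the parameters
$$u_{l_1-1},\ldots,u_{l_{J-1}-1}\in[0,1]\qquad\text{and}\qquad v=d_{t_i}+e_{t_i-1}\in[-2M^3,2M^3].$$
Its linear part is triangular, with diagonal entries $\pm\lambda_{l_j}/\lambda_{l_{j+1}}$. So its determinant has modulus $(R(g)\beta^J)^{-1}\leq B/H$.

Let $A_{g,1}(\beta)$ be the set of $z\in\T^J$ that satisfy the congruences $D_jz_j\equiv(c_j+d_{l_j})/q_j$ of \eqref{coding} for some word of shape $g$ ending in $\mathcal M$ and some values of these parameters. Let $A_{g,2}(\beta)$ be the subset arising from biased strings. We take both sets to be empty unless $H/B\leq R(g)\beta^J\leq BH$.

The map $z\mapsto(D_jz_j)_j$ preserves Haar measure, and $\prod_jq_j=q^\ell$. So each word contributes at most $4BM^3H^{-1}q^{-\ell}$ times the Lebesgue measure of the permitted vectors $u$. Also $\ell\geq M/\log B-1$ whenever the sets are non-empty. Summing over words and using the exponential bound for biased strings, we obtain
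\begin{equation}\label{target measure}
\L(A_{g,1}(\beta))=\O(M^3H^{-1}),\qquad\L(A_{g,2}(\beta))=\O(M^3H^{-1-c}),
\end{equation}
where $c\in(0,1)$ does not depend on $H$.

\medskip
\noindent\textbf{Applying Proposition \ref{key prop}.} The parameters range over compact sets, and the affine functions above depend continuously on $\beta$. So the sets $\{(\beta,z):\beta\in U,\ z\in A_{g,j}(\beta)\}$ are compact. It follows that every point of $U$ has a closed neighbourhood $U'$ in $U$ such that the closed sets $\bigcup_{\beta\in U'}A_{g,j}(\beta)$ satisfy \eqref{target measure}, with the constants doubled, for all $|g|\leq M^3$. Finitely many such neighbourhoods cover $U$, so we may restrict to one of them.

We take these unions as the targets for the labels with $|g|\leq M^3$ and mark $1$ or $2$. All other labels receive the whole torus. Then $X_i(\xi/D)\in A_{\alpha_i}$ for every block. By \eqref{growth}, there is an integer $C$, depending on the orbit, such that $n^{-C}\leq|\xi/D|\leq n^C$ for large $N$.

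For the marks $1$, $2$ and $3$, the value of $w(\alpha_i)$ is $\O(M^3H)$, $\O(M^3H^{1-c})$ and $\O(H^2)$ respectively. Note that $H^{\O(n/M)}=e^{\O(n)}$. So if at least $\varepsilon n$ blocks are biased, then
$$\Big(\prod_{i=1}^nw(\alpha_i)\Big)^{1/n}=\O(M^3H^{1-c\varepsilon}).$$
For large $H$ this is smaller than $H/(100(2M^2)^q)$. We apply Proposition \ref{key prop} with $K=M^2$ and every integer $C$. For almost every $\beta$, it shows that this happens for only finitely many $N$ along each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main thm}]
For each $b$, take a countable dense set of continuous functions on $\Sigma^b$ with mean zero. For $b=1$ we include the functions $f_a$, where $f_a+1/q$ is the indicator function of the residue $a$. Almost every $\beta\in U$ satisfies Lemma \ref{block lemma} for all these functions, all rational $\varepsilon,\chi>0$, and all sufficiently large $H$. Fix such a $\beta$, an unbounded orbit, and one of the functions $f$.

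Let $\varepsilon$ be small, let $H$ be large, and put $M=\log H$. Consider a large $N$ with $\log\lambda_N\geq\chi N$. Call a block \emph{good} if it is not $(f,\varepsilon)$-biased and not $(f_a,\varepsilon)$-biased for any $a$. All but $(q+1)\varepsilon n$ blocks are good. Let $N^*$ be the total length of the good blocks.

In a good block of length $\ell$, the number of occurrences of each residue is within $\varepsilon\ell+1$ of $\ell/q$. The product of the multipliers along the block is at least $H/B$, so
$$M-(q+1)\log B\leq\ell\big(\log\Lambda(\beta)+q\varepsilon\log B\big).$$
We sum this over the good blocks and use $nM\geq\log\lambda_N-M$. This gives
\begin{equation}\label{good length}
\big(1-\O(\varepsilon+1/M)\big)\log\lambda_N-M\leq N^*\big(\log\Lambda(\beta)+q\varepsilon\log B\big).
\end{equation}

Suppose (1) fails. By \eqref{growth} there is a rational $\chi>\max\{0,\log\Lambda(\beta)\}$ with $\log\lambda_N\geq\chi N$ for infinitely many $N$. Since $N^*\leq N$, this contradicts \eqref{good length} when $\varepsilon$ is small and $H$ is large. So (1) holds.

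If the orbit is normal, then $|x_k|^{1/k}\to\Lambda(\beta)$ by \eqref{growth}. It remains to prove normality when either $m_a(\beta)>1$ for all $a$, or $|x_k|^{1/k}\to\Lambda(\beta)>1$. In both cases there is a rational $\chi>0$ with $\log\lambda_N\geq\chi N$ for all large $N$, and $n=\O(N/M)$. We claim that
\begin{equation}\label{coverage}
N-N^*=\O\big((\varepsilon+1/M)N\big)+o(N).
\end{equation}
In the first case every block, and also the final segment $[t_n,N)$, has length $\O(M)$. So $N-N^*=\O(\varepsilon nM+M)$. In the second case \eqref{coverage} follows from \eqref{good length}, because $\log\lambda_N=N\log\Lambda(\beta)+o(N)$.

The sum of $f(\sigma_l,\ldots,\sigma_{l+b-1})$ over the times $l$ in a good block of length $\ell$ has modulus at most $\varepsilon\ell+\O(1)$. Together with \eqref{coverage} this yields
$$\limsup_{N\to\infty}\frac1N\Big|\sum_{l=0}^{N-1}f(\sigma_l,\ldots,\sigma_{l+b-1})\Big|=\O(\varepsilon+1/M),$$
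with a constant independent of $\varepsilon$ and $H$. Letting $H\to\infty$ and then $\varepsilon\to0$ shows that these averages tend to zero. This holds for a dense set of functions $f$ of mean zero for every $b$, so the orbit is normal.
\end{proof}

\end{document}
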